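\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\vt}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}~\itshape}{\par\medskip}

\begin{document}
\baselineskip=16.5pt

\title{Uniformisation as a limit of algebraic\\ projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An atlas on a Riemann surface whose changes of coordinate are M\"obius
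transformations defines a {\it projective structure}. On a compact
surface $X$ of genus at least two, the uniformisation theorem singles
out one of these, the {\it Fuchsian structure} $\wp_F$. To find it from
the algebraic equations of $X$ is the accessory parameter problem of
Klein and Poincar\'e. No algebraic formula can solve this problem,
because $\wp_F$ does not vary holomorphically with $X$: its
$\bar\partial$-derivative is a multiple of the Weil--Petersson form
\cite{ZT}.

Biswas and Raina \cite{BR} identified the projective structures on a
curve $Y$ with certain trivialisations of $L=K_{Y\times Y}(2\Delta)$
over $3\Delta$, and identified $L$ with the pullback of the line bundle
$\cO(2\Theta_0)$ on the Jacobian $J$. A divisor $D\in|2\Theta_0|$ which
avoids the origin thus yields a projective structure $\wp_D$ by purely
algebraic operations. The linear system $|2\Theta_0|$ has two
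distinguished finite subsets. One consists of the doubles of the
symmetric theta divisors, which are used in \cite[Remark 3.15]{BR}. The
other consists of the pullbacks of theta divisors under the Richelot
isogenies of $J$.

We prove [Theorem 3.2] that the Fuchsian structure is the limit of these
algebraic structures. Take any $X$ and any sequence of finite \'etale
covers $X_n\to X$ whose systoles tend to infinity. Then all but a
vanishing proportion of the Richelot structures on $X_n$, averaged over
the sheets, converge to the Fuchsian structure of $X$. The structures
given by theta characteristics do the same, if each is counted with the
fourth power of the modulus of its theta constant. The main estimate
[Theorem 2.2] comes from an exact cancellation of constants in the
bosonisation formula.

The mean of the Richelot structures on a canonical tower of covers is a
sequence $\wp_n(X)$ of projective structures, rational over every field
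of definition of $X$. We show [Theorem 4.1] that $\wp_n$ converges to
$\wp_F$ locally in $L^p$ on Teichm\"uller space for every $p<2$, and
that its polar divisors equidistribute to the Weil--Petersson form.

Section 5 is not needed for the proofs. It interprets the results in
terms of the energy-momentum tensor and compares them with earlier work,
of which the closest is Kazhdan's theorem on Bergman metrics.

\section{Theta constants of a surface of large systole}

Let $Y$ be a compact connected Riemann surface of genus $g\geq2$, with
its metric of curvature $-1$. Its area is $V=4\pi(g-1)$, and its {\it
systole} $\ell$ is the length of a shortest closed geodesic. A disc of
radius $\ell/2$ embeds in $Y$, so $g\geq\ell$ when $\ell\geq32$. In
Sections 2 and 3 the letter $C$ stands for absolute constants.

Choose a {\it marking}, that is, a symplectic basis of $H_1(Y,\Z)$. Let
$\eta_1,\dots,\eta_g$ be the normalised holomorphic differentials, $\tau$
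the period matrix and $T=\im\tau$. We write $\F=\Z/2\Z$, and omit
transposes in quadratic forms. The second order theta functions are
$$
\vt_\si(z)=\sum_{n\in\Z^g,\ n\equiv\si\,(2)}
\exp\Big(\frac{\pi i}{2}\,n\tau n+2\pi i\,n\cdot z\Big),
\qquad\si\in\F^g .
$$
A theta characteristic $\ka$ corresponds to a pair $a,b\in\F^g$, and its
theta function satisfies Riemann's identity
\begin{equation}
\theta_\ka(z)^2=\sum_\si(-1)^{b\cdot\si}\vt_{\si+a}(0)\,\vt_\si(z).
\tag{2.1}
\end{equation}
Put
$$
\|\theta_\ka\|^2=(\det T)^{1/2}|\theta_\ka(0)|^2,\qquad
N=N(Y)=(\det T)^{1/2}\sum_\si|\vt_\si(0)|^2 .
$$

A bounded Beltrami differential $\mu$ defines a family of marked
surfaces $Y_t$, whose $(1,0)$-forms are the multiples of
$dz+t\mu\,d\bar z$. We denote $\partial/\partial t$ at $t=0$ by
$\partial_\mu$. A quadratic differential $q$ pairs with $\mu$ by
$\langle q,\mu\rangle=\int_Yq\mu\,dx\,dy$, and Rauch's formula reads
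$\partial_\mu\tau_{jk}=-2i\langle\eta_j\eta_k,\mu\rangle$. Define
$$
\nabla_\mu\vt_\si=\partial_\mu\big(\vt_\si(0)\big)
+\tfrac12\,\vt_\si(0)\,\partial_\mu\log\det T .
$$

This section is devoted to the following estimates.

\begin{stmt}{Theorem 2.2}
(a) If $\ell\geq32$, then for every theta characteristic $\ka$
$$
\|\theta_\ka\|^2\leq2^{-g/2}e^{Cg/\sqrt\ell},\qquad\mbox{and}\qquad
1\leq N\leq e^{Cg/\sqrt\ell}.
$$
(b) If $\ell\geq81$ and $\|\mu\|_\infty\leq1$, then
$$
\sum_\si|\nabla_\mu\vt_\si|^2\leq\frac{Cg^2}{\sqrt\ell}\,
\sum_\si|\vt_\si(0)|^2 .
$$
\end{stmt}

We shall need to express $N$ through the period lattice. Identify a class
$\la\in H^1(Y,\Z)$ with its harmonic representative, and let
$|\la|^2=\int_Y\la\wedge*\la$.

\begin{stmt}{Lemma 2.3}
We have $N=\sum_\la e^{-\pi|\la|^2}$, and
$\sum_\la e^{-\pi|\la|^2/K}\leq K^gN$ for all $K\geq1$. For a class
with fixed periods, $|\la|^2$ is a plurisubharmonic function of $\tau$.
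\end{stmt}

\noindent{\bf Proof.}~ Let $P=\re\tau$. The class with $A$-periods $m$
and $B$-periods $-k$ has
$$
|\la|^2=mTm+(k+Pm)T^{-1}(k+Pm).
$$
This is a convex function of $(P,T)$, hence plurisubharmonic. Expand
$\sum_\si|\vt_\si(0)|^2$ as a sum over pairs of integer vectors which
are congruent modulo $2$, and write such a pair as $(m+m',m-m')$. The
result is
$$
\sum_{m,m'}\exp\big(-\pi\,mTm-\pi\,m'Tm'+2\pi i\,mPm'\big),
$$
and Poisson summation in $m'$ gives the formula for $N$. The Hodge star
is an isometry from $H^1(Y,\Z)$ onto its dual lattice. Poisson summation
therefore also gives
$\sum e^{-\pi|\la|^2/K}=K^g\sum e^{-\pi K|\la|^2}\leq K^gN$.\eop

\noindent{\it Proof of part (a) of Theorem 2.2.}~ We may assume that
$H^0(Y,\ka)=0$, since otherwise $\theta_\ka(0)=0$. Let $H_0$ and $H_1$
be the operator $2\bar\partial^*\bar\partial$ acting on functions and on
sections of $\ka$ respectively, where $\ka$ has the metric induced from
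$K_Y$. Thus $H_0$ is the Laplacian, and $H_1$ is the square of the Dirac
operator on positive spinors. Let $\det H_j$ be the zeta-regularised
product of the nonzero eigenvalues. The spin $\frac12$ bosonisation
formula \cite{ABMNV}, \cite{F2} states that
\begin{equation}
\det H_1\cdot\Big(\frac{\det H_0}{V}\Big)^{1/2}
=e^{(g-1)c_0}\,\|\theta_\ka\|^2,\qquad
c_0=6\zeta'(-1)-\tfrac14+\tfrac12\log4\pi .
\tag{2.4}
\end{equation}
The value of the constant is essential for us. It is recorded in
\cite[Section 1]{W} in the form $(2\pi)^{g+1}e^{c_g/6}e^{c_g/12}$, where
$c_g=-8\log2\pi+(g-1)(24\zeta'(-1)-1-2\log\pi)$. The formula is given
there for the Arakelov metric. Its left side is conformally invariant,
since by Polyakov's formula \cite[Section 2.4]{W} the anomaly of
$\log\det H_1$ is $-\frac12$ times that of $\log(\det H_0/V)$.

On the hyperbolic plane, the heat kernels of the two operators take the
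following values on the diagonal (see \cite{S}, \cite{MS}):
$$
k_0(t)=\frac1{2\pi}\int_0^\infty e^{-t(r^2+\frac14)}\,r\tanh\pi r\,dr,
\qquad
k_1(t)=\frac1{2\pi}\int_0^\infty e^{-tr^2}\,r\coth\pi r\,dr .
$$
Both are at most $Ct^{-1/2}$ for $t\geq1$. The numbers
$$
E_j=-\frac{d}{ds}\Big|_{s=0}\Big(\frac1{\Gamma(s)}
\int_0^{t_0}k_j(t)\,t^{s-1}dt\Big)-\int_{t_0}^\infty k_j(t)\,\frac{dt}t ,
$$
defined by analytic continuation in $s$, do not depend on $t_0>0$. They
are the contributions of the identity, per unit area, to the trace
formula for $\log\det H_j$, and their values are \cite{S}
$$
4\pi E_0=4\zeta'(-1)-\tfrac12+\log2\pi,\qquad 4\pi E_1=4\zeta'(-1).
$$
(For the second, write $\coth\pi r=1+2/(e^{2\pi r}-1)$. The term $1$
contributes nothing, and
$\int_0^\infty r\log r\,(e^{2\pi r}-1)^{-1}dr=\zeta'(-1)/2$.) Hence
\begin{equation}
4\pi E_1+2\pi E_0-c_0=-\tfrac12\log2 .
\tag{2.5}
\end{equation}

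At distance $r$ the scalar heat kernel of the plane is at most
$Ct^{-1}e^{-r^2/8t}$ \cite[Lemma 7.4.26]{Bu}. The Lichnerowicz formula
$H_1=\nabla^*\nabla-\frac12$ and Kato's inequality give the same bound,
multiplied by $e^{t/2}$, for the spinor heat kernel. A point of the
plane has no other translate under $\pi_1(Y)$ at distance less than
$\ell$, and at most $Ce^r$ translates within distance $r$. Set
$t_0=\ell/32$. For $t\leq t_0$ and $r\geq\ell$ we have
$r^2/8t\geq2r+\ell^2/16t$. Summing over the translates, we obtain
$$
\big|\mathrm{Tr}\,e^{-tH_j}-Vk_j(t)\big|\leq CVt^{-1}e^{-\ell^2/16t},
\qquad0<t\leq t_0 .
$$

Let $b_j=\dim\ker H_j$, so that $b_0=1$ and $b_1=0$, and split at $t_0$
the Mellin integral which defines $\log\det H_j$. The part beyond $t_0$
is $-\int_{t_0}^\infty(\mathrm{Tr}\,e^{-tH_j}-b_j)\,dt/t$. It is
negative, and we discard it. With $\gamma$ denoting Euler's constant,
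what remains gives
\begin{align*}
\log\det H_j&\leq V\Big(E_j+\int_{t_0}^\infty k_j(t)\frac{dt}t\Big)
+b_j(\log t_0+\gamma)+CVe^{-2\ell}\\
&\leq VE_j+Cg/\sqrt\ell .
\end{align*}
The bound for $\|\theta_\ka\|$ now follows from (2.4) and (2.5).

Parseval's identity applied to (2.1) gives
$\sum_\ka\|\theta_\ka\|^4=2^gN^2$. There are $4^g$ theta
characteristics, so $N\leq e^{Cg/\sqrt\ell}$. Finally $N\geq1$ by Lemma
2.3.\eop

\noindent{\it Proof of part (b) of Theorem 2.2.}~ The point is that the
bound for $N$ survives deformation in the direction $\mu$. Write
$\la=a\,dz+\bar a\,d\bar z$, and let
$m_\la=4\int_Y\mu a^2\,dx\,dy$. Harmonic forms minimise the energy in
their class. Using $\la$ as a test form on $Y_t$, we get for
$|t|\leq\frac12$
\begin{equation}
|\la|_t^2\leq4\int_Y\frac{|\bar a-t\mu a|^2}{1-|t\mu|^2}\,dx\,dy
\leq|\la|^2-2\re(tm_\la)+4|t|^2|\la|^2 .
\tag{2.6}
\end{equation}
Equality holds at $t=0$, so $\partial_\mu|\la|^2=-m_\la$.

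Let $\E$ be the expectation on $H^1(Y,\Z)$ for the probabilities
$e^{-\pi|\la|^2}/N$, and take $|t|=r:=\ell^{-1/4}\leq\frac13$. Then
$Y_t$ is $2$-quasiconformal to $Y$, so its systole is at least $\ell/2$
by Wolpert's inequality \cite{Wo}. From (2.6) and part (a),
$$
\E\exp\big(2\pi\re(tm_\la)-4\pi r^2|\la|^2\big)
\leq N(Y_t)/N(Y)\leq e^{Cr^2g}.
$$
Lemma 2.3 gives $\E\exp(\pi|\la|^2/2)\leq2^g$, so
$\E\exp(4\pi r^2|\la|^2)\leq2^{8r^2g}$ by Jensen's inequality. The
Cauchy--Schwarz inequality now yields
$\E\exp(\pi\re(tm_\la))\leq e^{Cr^2g}$. Adding these bounds for
$t=\pm r,\pm ir$, we find $\E\exp(r|m_\la|)\leq4e^{Cr^2g}$. So
$r|m_\la|$ exceeds $Cr^2g+x$ with probability at most $4e^{-x}$. Since
$r^2g\geq1$, it follows that
\begin{equation}
\E|m_\la|^2\leq Cr^2g^2=Cg^2/\sqrt\ell .
\tag{2.7}
\end{equation}

Let $e_1,\dots,e_g$ be holomorphic differentials which are orthonormal
for $\int|e|^2dx\,dy$. Rauch's formula and Bessel's inequality give, on
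any $Y$ and for any $\mu$,
\begin{equation}
-\partial_t\partial_{\bar t}\log\det T\,\big|_{t=0}
=\sum_{j,k}|\langle e_je_k,\mu\rangle|^2\leq g\|\mu\|_\infty^2 .
\tag{2.8}
\end{equation}
Differentiating the definition of $N$ twice at $t=0$, we have
$$
\frac{\sum|\nabla_\mu\vt_\si|^2}{\sum|\vt_\si(0)|^2}
=\frac{\partial_t\partial_{\bar t}N}N
-\frac12\,\partial_t\partial_{\bar t}\log\det T .
$$
By Lemma 2.3 the first term on the right equals
$\E\big(\pi^2|m_\la|^2-\pi\partial_t\partial_{\bar t}|\la|_t^2\big)$,
which is at most $\pi^2\E|m_\la|^2$. Thus (2.7) and (2.8) complete the
proof.\eop

\section{Projective structures and the linear system $|2\Theta_0|$}

The projective structures on $Y$ form an affine space over
$H^0(Y,K_Y^2)$, in which differences are measured by the Schwarzian
derivative. Let $J=\mathrm{Pic}^0(Y)$, and let $\cO(2\Theta_0)$ be the
line bundle on $J$ whose sections are the linear combinations of the
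$\vt_\si$. It does not depend on the marking. Let
$\phi:Y\times Y\to J$ be the difference map. We use the following facts
from \cite[Lemma 2.2, Proposition 2.10, Theorem 3.2 and (3.14)]{BR}. The
bundle $\phi^*\cO(2\Theta_0)$ is $L=K_{Y\times Y}(2\Delta)$. A section
of $L$ which equals $1$ on $\Delta$ determines, through its restriction
to $3\Delta$, a projective structure. Adding a holomorphic
bidifferential $\beta$ to the section adds $6\beta|_\Delta$ to the
structure.

If $D\in|2\Theta_0|$ and $0\notin D$, then $\phi^*D$ is the divisor of
exactly one such section, and we denote the resulting structure by
$\wp_D$. When $D$ is the divisor of $\theta_\ka^2$ we write $\wp_\ka$.
To $\ka$ we attach the weight
$$
w_\ka=|\theta_\ka(0)|^4\Big/\sum_{\ka'}|\theta_{\ka'}(0)|^4 ,
$$
which is nonzero exactly when $\wp_\ka$ is defined.

Let $G\subset J[2]$ be a maximal isotropic subgroup for the Weil
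pairing. Exactly $2^g$ divisors in $|2\Theta_0|$ are invariant under
translation by $G$, and they span the linear system. They are pullbacks
of theta divisors of the principally polarised quotient $J/G$, and each
has stabiliser $G$. We call them {\it Richelot divisors}. The finite set
of all of them, for all $G$, is denoted by $\cR(Y)$.

Let $f:Y\to X$ be an \'etale cover of degree $d$. Over a small disc in
$X$, a projective structure $\wp$ on $Y$ gives $d$ projective
structures. Their barycentres fit together into a projective structure
$\tr\wp$ on $X$. Clearly $\tr\wp_F=\wp_F$, and
\begin{equation}
\langle\tr\wp-\tr\wp',\mu\rangle
=d^{-1}\langle\wp-\wp',f^*\mu\rangle .
\tag{3.1}
\end{equation}
Quadratic differentials are given the norm $\|q\|=\int|q|$. We can now
state the main theorem.

\begin{stmt}{Theorem 3.2}
Let $X$ be any compact Riemann surface of genus at least two, and let
$X_n\to X$ be connected finite \'etale covers whose systoles $\ell_n$
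tend to infinity.

(a) For every $\ep>0$, the proportion of $D\in\cR(X_n)$ such that
$0\notin D$ and $\|\tr\wp_D-\wp_F\|<\ep$ tends to $1$.

(b) Summing over the theta characteristics of $X_n$ with $w_\ka\neq0$,
we have
$$
\sum_\ka w_\ka\,\|\tr\wp_\ka-\wp_F\|^2=O(\ell_n^{-1/2}).
$$
\end{stmt}

The proof passes through a third structure and uses three lemmas. Let
$\om_0$ be the symmetric section of $L$ which equals $1$ on $\Delta$ and
has vanishing $A$-periods, and let
$$
\om_H(x,y)=\om_0(x,y)-\pi\sum_{j,k}(T^{-1})_{jk}\,\eta_j(x)\eta_k(y)
$$
be Schiffer's kernel. Denote the corresponding projective structures by
$\wp_0$ and $\wp_H$. The first varies holomorphically with the marked
surface. The second does not depend on the marking; it is the Hodge
theoretic structure of \cite{BCFP}.

Given $D\in|2\Theta_0|$, choose an equation
$s_D=\sum c_\si\vt_\si$ with $\sum|c_\si|^2=2^g$, and put
$$
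\rho(D)=(\det T)^{1/2}|s_D(0)|^2\leq2^gN .
$$
For the Hermitian metric $|s|^2\exp(-4\pi\im z\,T^{-1}\im z)$, whose
curvature is translation invariant, and for the Haar probability measure
of $J$, the $\vt_\si$ are orthogonal with square norm
$2^{-g}(\det T)^{-1/2}$. So $\rho(D)$ is the square norm of $s_D$ at the
origin divided by its mean square norm. In particular it does not depend
on the marking.

\begin{stmt}{Lemma 3.3}
Suppose that $0\notin D$, and keep the $c_\si$ fixed as $Y$ varies. Then
\begin{align*}
\langle\wp_D-\wp_0,\mu\rangle&=-12\pi\,\partial_\mu\log s_D(0),\\
\langle\wp_D-\wp_H,\mu\rangle&=-12\pi\,\partial_\mu\log\rho(D)
=-12\pi\,\frac{\sum c_\si\nabla_\mu\vt_\si}{\sum c_\si\vt_\si(0)} .
\end{align*}
\end{stmt}

\noindent{\bf Proof.}~ For a second order theta function $s$ with second
partial derivatives $s_{jk}$ we have
$$
\phi^*s=s(0)\,\om_0+\tfrac12\sum s_{jk}(0)\,\eta_j(x)\eta_k(y).
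$$
Indeed, for $s(z)=\theta(z+e)\theta(z-e)$ this is
\cite[Corollary 2.12]{F1}, and such products span the second order theta
functions. Hence $\wp_D-\wp_0=3s(0)^{-1}\sum s_{jk}(0)\eta_j\eta_k$ for
$s=s_D$. Termwise differentiation of the series $\vt_\si$ gives
$\sum s_{jk}(0)\,\partial_\mu\tau_{jk}=8\pi i\,\partial_\mu(s(0))$, and
Rauch's formula then gives the first assertion. It also gives
$\langle\wp_H-\wp_0,\mu\rangle=6\pi\,\partial_\mu\log\det T$, from which
the second follows.\eop

The next lemma is an averaged form of an inequality of Bergman and
Schiffer \cite{BS}.

\begin{stmt}{Lemma 3.4}
If $\ell\geq1$, then $\|\wp_H-\wp_F\|\leq Cge^{-\ell/4}$ on $Y$.
\end{stmt}

\noindent{\bf Proof.}~ Schiffer's kernel is a mixed second derivative of
the Green's function, and therefore has the following property. If a
square integrable form $\varphi\,d\bar z$ has Hodge decomposition
$\bar\partial u+\bar e$, with $e$ holomorphic, then
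$$
u_z(z)=-\frac1\pi\ \mathrm{p.v.}\!\int_Y\om_H(z,w)\,\varphi(w)\,d^2w .
$$

Fix $y\in Y$ and a uniformising coordinate $z$ with values in the unit
disc and $z(y)=0$. The disc $|z|<r:=\tanh(\ell/4)$ embeds in $Y$. On it
$\om_H(z,w)=(z-w)^{-2}+l(z,w)$ with $l$ holomorphic, and the value of
$\wp_H-\wp_F$ at $y$ is $6l(0,0)\,dz^2$. Let $\varphi$ be the indicator
function of this disc. Inside the disc the term $(z-w)^{-2}$ contributes
nothing to the principal value, so $u_z=-r^2l(z,0)$ there. The mean
value property gives
$$
\int_Y|u_z|^2\geq\pi r^6|l(0,0)|^2,\qquad
\int_Y|e|^2=\pi r^4b(y),\quad\mbox{where }\ b(y)=\pi\sum_j|e_j(0)|^2 .
$$
By Stokes' theorem and orthogonality,
$\int|u_z|^2=\int|u_{\bar z}|^2=\pi r^2-\int|e|^2$. Therefore
$$
r^4|l(0,0)|^2\leq1-r^2b(y).
$$
The hyperbolic area element at $y$ is $4\,dx\,dy$, so the mean of $b$
over $Y$ is $4\pi g/V>1$. The mean of $|l(0,0)|^2$ is thus at most
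$(1-r^2)/r^4\leq Ce^{-\ell/2}$. The lemma follows from the
Cauchy--Schwarz inequality.\eop

Theorem 2.2(b) controls the numerator in Lemma 3.3. It remains to show
that the denominator is seldom small. Let $B$ be a symmetric
$g\times g$ integer matrix, with its diagonal entries taken modulo $4$
and its other entries modulo $2$. Then $i^{\si B\si}$ is well defined
for $\si\in\F^g$. We write $\E_B$ for the mean over all such $B$.

\begin{stmt}{Lemma 3.5}
Let $v:\F^g\to\C$ satisfy $\sum|v(\si)|^2=1$. Put
$$
\xi_B=\sum_\si i^{\si B\si}v(\si),\qquad
\delta=\max_{a,b\in\F^g}\Big|\sum_\si(-1)^{b\cdot\si}v(\si)v(\si+a)\Big| .
$$
Then $\big|\E_B|\xi_B|^{2k}-k!\big|\leq C_k\delta$ for every $k\geq1$,
where $C_k$ depends only on $k$.
\end{stmt}

\noindent{\bf Proof.}~ Put $v_j=v$, $\epsilon_j=1$ for $j\leq k$, and
$v_j=\bar v$, $\epsilon_j=-1$ for $k<j\leq2k$. Then
$$
\E_B|\xi_B|^{2k}=\sum_{x_1,\dots,x_{2k}\in\F^g}\ \prod_jv_j(x_j)\
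\E_B\,i^{\sum\epsilon_jx_jBx_j}.
$$
For $w\in\F^{2k}$ let $q(w)=\sum_{w_j=1}\epsilon_j\in\Z/4\Z$, so that
$q(w+w')=q(w)+q(w')+2w\cdot w'$. Call a subspace of $\F^{2k}$ {\it null}
if $q$ vanishes on it. A null subspace is orthogonal to itself, and so
has dimension at most $k$. Regard the $x_j$ as the columns of a
$g\times2k$ matrix. Averaging over each entry of $B$ separately, we see
that the last mean is $1$ if the rows of this matrix span a null
subspace, and $0$ otherwise. Define integers $c_U$, for null $U$, by
requiring $\sum_{U'\supset U}c_{U'}=1$ for every null $U$. They do not
depend on $g$, and $c_U=1$ if $\dim U=k$. We obtain
$$
\E_B|\xi_B|^{2k}=\sum_Uc_U\Lambda_U,\qquad
\Lambda_U=\sum_{\text{all rows in }U}\ \prod_jv_j(x_j).
$$

Every null $U$ lies in a subspace $U'$ equal to its own orthogonal
complement: first adjoin $(1,\dots,1)$, and then adjoin vectors of the
orthogonal complement one at a time. Choose a set $I$ of $k$ indices
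such that $U'$ projects isomorphically onto $\F^I$. Then $U'$ is the
graph of a matrix $O:\F^I\to\F^{I^c}$ with $O^tO=1$. There are three
cases.

Suppose first that $\dim U<k$. The projections of $U$ to $\F^I$ and to
$\F^{I^c}$ are injective, and each remains so when a suitable coordinate
is dropped. The Cauchy--Schwarz inequality, applied to the products over
$I$ and over $I^c$, gives $|\Lambda_U|\leq\max|v|^2$. Fourier inversion
for the function $v^2$ shows that $\max|v|^2\leq\delta$.

Suppose next that $U=U'$ and $O$ is a permutation matrix. Then $U$ is
defined by equating the coordinates in pairs, and it is null exactly
when the two signs in each pair are opposite. There are $k!$ such
subspaces, and each has $\Lambda_U=1$.

In the remaining case $U=U'$, and some row of $O$ has two nonzero
entries, say $O_{jp}=O_{jp'}=1$. Two of the indices $j,p,p'$ carry the
same sign. If these are $p$ and $p'$, we solve the equation
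$w_j=w_p+w_{p'}+\cdots$ for $w_{p'}$, which exchanges the roles of $j$
and $p'$. So we may assume that $O_{jp}=1$ and $v_j=v_p$, and after
complex conjugation that both equal $v$. Listing $j$ and $p$ first,
write
$$
O=\begin{pmatrix}1&\alpha\\ \beta&M\end{pmatrix}.
$$
The first entry of $O^{-1}=O^t$ is $1$, so $\det M=1$. Put
$\nu=M^{-1}\beta$. Since $1=\det O=1+\alpha\nu$, we have $\alpha\nu=0$.
Now
$$
\Lambda_U=\sum_{x\in(\F^g)^{k-1}}\Phi(x)\sum_{\si\in\F^g}
v(\si)\,v(\si+\alpha x)\,\Psi(x+\nu\si).
$$
Here $\Phi$ is the product of the other factors indexed by $I$, and
$\Psi$ is the product of the other factors indexed by $I^c$, composed
with $M$. Both have $\ell^2$ norm $1$. Each level set $\{\alpha x=a\}$
is stable under translation by $\nu\si$. On this set the inner sum is a
convolution operator applied to $\Psi$, and the eigenvalues of that
operator are among the numbers
$\sum_\si(-1)^{b\cdot\si}v(\si)v(\si+a)$. Hence
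$|\Lambda_U|\leq\delta$.\eop

\noindent{\it Proof of part (a) of Theorem 3.2.}~ Let $Y$ have systole
$\ell\geq81$, and let $\|\mu\|_\infty\leq1$. A marking determines the
maximal isotropic subgroup $G_0=\frac12\Z^g/\Z^g$ of $J[2]$. Up to a
common factor, translation by $(\tau a+b)/2$ sends $\vt_\si$ to
$(-1)^{b\cdot\si}\vt_{\si+a}$. It follows that the Richelot divisors
with $G\cap G_0=0$ are given, each exactly once, by the functions
$$
s_B(z)=\sum_\si i^{\si B\si}\vt_\si(z)
=\theta\big(z,\tfrac12(\tau+B)\big).
$$
Every maximal isotropic subgroup is $G_0$ for some marking, and every
$G$ is transverse to the same number of them. So the uniform measure on
$\cR(Y)$ is an average of the uniform measures on the sets $\{s_B\}$.
As our bounds will be independent of the marking, it suffices to work
with a uniformly random $B$.

Let $S=(\sum|\vt_\si(0)|^2)^{1/2}$, and apply Lemma 3.5 to
$v(\si)=\vt_\si(0)/S$. By (2.1) and Theorem 2.2(a),
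$$
\delta=\max_\ka\|\theta_\ka\|^2/N\leq2^{-g/2}e^{Cg/\sqrt\ell},
$$
which tends to $0$ as $\ell\to\infty$. By the method of moments, the law
of $|\xi_B|^2$ tends to the exponential law of mean $1$, uniformly in
$Y$ and in the marking. Put
$\xi'_B=S^{-1}\sum i^{\si B\si}\nabla_\mu\vt_\si$. The functions
$B\mapsto i^{\si B\si}$ are orthonormal, so Theorem 2.2(b) gives
$\E_B|\xi'_B|^2\leq Cg^2/\sqrt\ell$. If $D$ is the divisor of $s_B$,
then
$$
\rho(D)=N|\xi_B|^2,\qquad
\langle\wp_D-\wp_H,\mu\rangle=-12\pi\,\xi'_B/\xi_B ,
$$
the second identity being Lemma 3.3. The exponential law has no atom at
$0$. Together with Theorem 2.2(a) and Lemma 3.4, this shows that, as
$\ell\to\infty$, the probability that $0\in D$ tends to $0$ and
\begin{equation}
g^{-1}\log\rho(D)\longrightarrow0,\qquad
g^{-1}\langle\wp_D-\wp_F,\mu\rangle\longrightarrow0
\tag{3.6}
\end{equation}
in probability on $\cR(Y)$, uniformly in $Y$ and $\mu$.

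Now take $Y=X_n$, for which $g/d$ is at most the genus of $X$. Apply
(3.6) and (3.1) to the pullbacks of finitely many Beltrami differentials
which span the dual of $H^0(X,K_X^2)$. This proves (a).\eop

\noindent{\it Proof of part (b) of Theorem 3.2.}~ By (2.1), Lemma 3.3
applies to $\wp_\ka$ with $c_\si$ proportional to
$(-1)^{b\cdot\si}\vt_{\si+a}(0)$. The denominator is then
$\theta_\ka(0)^2$, and the weight $w_\ka=|\theta_\ka(0)|^4/2^gS^4$
cancels it. By Parseval's identity,
\begin{align*}
\sum_\ka w_\ka|\langle\wp_\ka-\wp_H,\mu\rangle|^2
&\leq\frac{(12\pi)^2}{2^gS^4}\sum_{a,b}
\Big|\sum_\si(-1)^{b\cdot\si}\vt_{\si+a}(0)\nabla_\mu\vt_\si\Big|^2\\
&=\frac{(12\pi)^2}{S^2}\sum_\si|\nabla_\mu\vt_\si|^2 .
\end{align*}
This is at most $Cg^2/\sqrt\ell$ by Theorem 2.2(b). We conclude with
Lemma 3.4 and (3.1), as before.\eop

\noindent{\bf Remark 3.7.}~ By (2.1), the barycentre
$\sum w_\ka\wp_\ka$ is the structure given by the section
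$\sum\overline{\vt_\si(0)}\,\vt_\si$. This is the theta projective
structure of \cite{BGV}, \cite{BV}. If $X_n\to X$ is Galois it descends
to $X$, and Theorem 3.2(b) shows that it differs from $\wp_F$ by
$O(\ell_n^{-1/4})$.
\medskip

\noindent{\bf Remark 3.8.}~ In \cite[Remark 3.15]{BR} the theta
characteristics are averaged with equal weights. (Only those with
$\theta_\ka(0)\neq0$ can be used, and the average is meromorphic in the
moduli.) We do not know whether Theorem 3.2(a) holds for theta
characteristics with equal weights. We have no analogue of Lemma 3.5 for
the first order theta constants.

\section{Relation with the Weil--Petersson form}

We now let $X$ vary in the Teichm\"uller space $\cT$ of genus $h\geq2$.
Let $X_n\to X$ be the cover given by the intersection of all subgroups
of index at most $n$ in $\pi_1(X)$, and let $d_n$ be its degree. These
intersections are nested normal subgroups, and by residual finiteness no
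nontrivial element lies in all of them. So the systole of $X_n$ tends to
infinity, locally uniformly on $\cT$. Define
$$
\wp_n(X)=\mbox{the mean of }\tr\wp_D\mbox{ over all }D\in\cR(X_n)
\mbox{ with }0\notin D .
$$
Such $D$ exist, because $|2\Theta_0|$ has no base points.

Fix a marking of the family $X_n$ over $\cT$. The action of $J[2]$ in
the basis $\vt_\si$ does not depend on $\tau$. So the sets $\cR(X_n)$
are identified with one finite set $\cR_n$, whose elements have
equations $s_D$ with constant coefficients. Let $\cR'_n$ consist of
those $D$ for which the holomorphic function $s_D(0)$ on $\cT$ is not
identically zero, and let $Z_D$ be the divisor of this function.

The difference of two families of projective structures over $\cT$ is a
$(1,0)$-form. We normalise the Weil--Petersson form as
$\om_{WP}=\frac i2\sum\big(\int_X\mu_j\bar\mu_k\,dA\big)\,
dt_j\wedge d\bar t_k$, where $\mu_j$ is the harmonic Beltrami
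differential representing $\partial/\partial t_j$. We shall prove:

\begin{stmt}{Theorem 4.1}
Let $1\leq p<2$.

(a) If the curve $X$ is defined over a subfield $k$ of $\C$, then so is
$\wp_n(X)$.

(b) There are subsets $\cR^*_n\subset\cR'_n$, with
$|\cR_n^*|/|\cR_n|\to1$, such that for every choice of
$D_n\in\cR_n^*$ we have $\tr\wp_{D_n}\to\wp_F$ in
$L^p_{\rm loc}(\cT)$ and, as currents,
$$
\frac1{d_n}[Z_{D_n}]\longrightarrow\frac1{24\pi^2}\,\om_{WP} .
$$

(c) We have $\wp_n\to\wp_F$ in $L^p_{\rm loc}(\cT)$, and the mean of
$d_n^{-1}[Z_D]$ over $\cR'_n$ tends to $\om_{WP}/24\pi^2$. In
particular, one subsequence of $\wp_n(X)$ converges to the Fuchsian
structure for almost every $X$.
\end{stmt}

\noindent{\it Proof of part (a).}~ By \cite[Theorem 3.2]{BR}, the
projective structures on $X$ are the complex points of an affine space
over $k$. The cover $X_n\to X$ is the smallest Galois cover which
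dominates all connected \'etale covers of degree at most $n$. Any
automorphism of $\C$ over $k$ therefore carries it to an isomorphic
cover. The constructions of $\cR(X_n)$, of $\wp_D$ and of the trace are
algebraic, so this automorphism permutes the structures $\tr\wp_D$,
counted with multiplicity. Hence it fixes their mean.\eop

\noindent{\it Proof of part (b).}~ For $D\in\cR_n'$ put
$u_D=d_n^{-1}\log\rho(D)$. Lemma 3.3 and (3.1) give
\begin{equation}
\tr\wp_D=\tr\wp_H-12\pi\,\partial u_D
=\tr\wp_0-\frac{12\pi}{d_n}\,\partial\log|s_D(0)|^2 .
\tag{4.2}
\end{equation}
By Lemma 3.4, $\tr\wp_H\to\wp_F$ locally uniformly. The genus of $X_n$
is at most $hd_n$. So (2.8) shows that the Levi form of $u_D$ satisfies
\begin{equation}
\partial\bar\partial u_D(\mu,\bar\mu)\geq-\frac h2\,\|\mu\|_{\cT}^2
\tag{4.3}
\end{equation}
in the sense of distributions, where $\|\cdot\|_{\cT}$ is the
Teichm\"uller norm. Thus, locally, all the $u_D$ become plurisubharmonic
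after adding one smooth function. They are locally uniformly bounded
above, by the inequality $\rho(D)\leq2^gN$ and Theorem 2.2(a).

We use two facts about plurisubharmonic functions on a domain
\cite[Theorems 3.2.12 and 4.1.8]{H}. A sequence which is locally
uniformly bounded above either tends to $-\infty$ locally uniformly or
has a subsequence converging in $L^1_{\rm loc}$. Convergence in
$L^1_{\rm loc}$ implies convergence of the first derivatives in
$L^p_{\rm loc}$ for $p<2$.

Apply Fubini's theorem to the first limit in (3.6) on the members of a
compact exhaustion of $\cT$. A diagonal argument gives subsets
$\cR_n^*\subset\cR'_n$, with $|\cR_n^*|/|\cR_n|\to1$, such that
$u_{D_n}\to0$ locally in measure whenever $D_n\in\cR_n^*$. By the two
facts just stated, $u_{D_n}\to0$ in $L^1_{\rm loc}$ and
$\partial u_{D_n}\to0$ in $L^p_{\rm loc}$. The first assertion now
follows from (4.2).

The family $\tr\wp_0$ is holomorphic, so the theorem of Zograf and
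Takhtajan \cite{ZT} gives $\bar\partial(\wp_F-\tr\wp_0)=-i\om_{WP}$.
Together with (4.2) and the Poincar\'e--Lelong formula this yields
\begin{equation}
i\,\bar\partial(\tr\wp_D-\wp_F)=\frac{24\pi^2}{d_n}[Z_D]-\om_{WP},
\tag{4.4}
\end{equation}
which proves the second assertion.\eop

\noindent{\it Proof of part (c).}~ We must show that the few divisors
outside $\cR_n^*$ do not affect the mean, and for this we use the global
geometry of the moduli space. Let $u_n$ be the mean of $u_D$ over
$\cR'_n$. Off a divisor we have
$\wp_n=\tr\wp_H-12\pi\,\partial u_n$, and $u_n(X)$ depends only on the
isomorphism class of $X$. So $u_n$ is invariant under the mapping class
group. In view of (4.4), it is enough to prove that $\partial u_n\to0$
in $L^p_{\rm loc}$.

The function $u_n$ descends to the moduli space $M$ of curves with
symplectic level $3$ structure, which is smooth, connected and
quasi-projective. Choose a smooth projective compactification
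$\overline M$ whose boundary has simple normal crossings, and let the
boundary components be defined by sections $\zeta_j$ of small norm. Put
$\psi=\sum\log\log\|\zeta_j\|^{-2}\geq0$. For a large enough K\"ahler
form $\Omega$ on $\overline M$, the form
$\Omega-i\partial\bar\partial\psi$ is a K\"ahler form on $M$ which is
comparable, near the boundary, with the Poincar\'e metric of a punctured
polydisc \cite{CG}. The Teichm\"uller metric is the Kobayashi metric
\cite{Ro}, and is therefore bounded by a multiple of this metric. By
(4.3) there is a constant $A$, independent of $n$, such that
$$
i\partial\bar\partial(u_n-A\psi)\geq-A\Omega\quad\mbox{on }M .
$$
It also follows that the Teichm\"uller distance in $M$ from a base point
is $O(1+\psi)$. By Lemma 2.3, a $K$-quasiconformal deformation
multiplies $N$ by at most $K^g$. Hence $u_n\leq A_n(1+\psi)$ for some
constant $A_n$.

A plurisubharmonic function on a punctured polydisc which is at most a
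multiple of $1+\psi$ extends plurisubharmonically to the polydisc.
Indeed, it extends after we add $\ep\sum\log|z_j|$, where the $z_j$ are
the coordinates which define the boundary. The maximum principle then
bounds it above in terms of its values on a fixed torus, and we may let
$\ep\to0$. Consequently $u_n-A\psi$ extends to an
$A\Omega$-plurisubharmonic function on $\overline M$. Let $a_n$ be its
maximum. The $A\Omega$-plurisubharmonic functions with maximum $0$ form
a compact subset of $L^1(\overline M)$ \cite{GZ}. So every subsequence
of $u_n-a_n$ has a further subsequence which converges in
$L^1_{\rm loc}(M)$ to a function $u\leq A\psi$.

We claim that $u$ is plurisubharmonic. Let $\chi$ be a positive test
form on $\cT$ of degree complementary to $(1,1)$. The integrals
$\int u_D\,i\partial\bar\partial\chi$ tend to $0$ uniformly for
$D\in\cR^*_n$, by the proof of part (b). For the other $D$ they are
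bounded below by a constant depending only on $\chi$, by (4.3), and the
proportion of such $D$ tends to $0$. Hence
$\int u\,i\partial\bar\partial\chi\geq0$, as claimed.

Since $u\leq A\psi$, it extends to a plurisubharmonic function on
$\overline M$, and so it is constant. Thus $\partial u_n\to0$ in
$L^p_{\rm loc}$ along the further subsequence, and therefore along the
whole sequence.\eop

\noindent{\bf Remark 4.5.}~ The means $\wp_n$ cannot converge at every
point. Their poles become dense, so by Baire's theorem the sequence
$\wp_n(X)$ is unbounded for a residual set of $X$. For an individual
curve one uses Theorem 3.2 instead. Suppose, for example, that $X$ is
defined over a number field $k$, and let $c$ be an accessory parameter,
that is, an affine function over $k$ on the space of projective
structures. The polynomials
$$
\prod_{D\in\cR(X_n),\ 0\notin D}\big(x-c(\tr\wp_D)\big)
$$
lie in $k[x]$. For each embedding of $k$ in $\C$, the distribution of
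their roots converges to the point mass at the Fuchsian accessory
parameter of the corresponding Riemann surface.

\section{Interpretation in conformal field theory}

The definition of a projective structure in \cite{BR} grew out of a free
fermion model on a curve. In the sector of a theta characteristic $\ka$
without sections, the two point function of currents is, up to sign,
$\phi^*(\theta_\ka^2)/\theta_\ka(0)^2$. The one point function of the
energy-momentum tensor is then $\wp_\ka$, up to normalisation. By (2.4)
the weight $w_\ka$ is proportional to $(\det H_1)^2$, which is the
partition function of two Dirac fermions in that sector. Theorem 3.2(b)
is thus a law of large numbers. In the limit of large area, the
energy-momentum tensor averaged over the sheets ceases to fluctuate with
the spin structure, and its value is the Fuchsian structure. The same
structure is the classical energy-momentum tensor of Liouville theory
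\cite{ZT}.

The idea of recovering the uniformisation from a tower of covers is due
to Kazhdan \cite{K}, whose theorem says that the Bergman metrics of the
covers converge to a multiple of the hyperbolic metric (see also
\cite{BSW}). Lemma 3.4 is a statement of this kind. The Bergman metric
and the projective structures of \cite{BCFP}, \cite{BGV} and \cite{BV}
are defined by Hermitian inner products and do not vary holomorphically.
The structures in Theorem 3.2 are algebraic. For this reason the
Weil--Petersson form has to appear in Theorem 4.1 as a limit of
divisors. The structures $\wp_\ka$ and their expression by logarithmic
derivatives of theta constants are classical; see \cite{F1} and
\cite{T}.

Several of the methods have antecedents. Discarding the large time part
of the heat trace is the standard way to bound a determinant by its
$L^2$ counterpart, and Naud \cite{N} studied the asymptotics of
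$\det H_0$ in large genus. The expansion over null subspaces in Lemma
3.5 is the one which governs the moments of stabiliser states in quantum
information theory \cite{GNW}, where the terms not given by pairings
have been bounded in terms of the stabiliser entropy \cite{BL}. The
passage from concentration of potentials to equidistribution of zeros
follows Shiffman and Zelditch \cite{SZ}.

\end{document}
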